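\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\newcommand\RR{{\mathbb R}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\one{{\mathbf 1}}
\newcommand\supp{\operatorname{supp}}
\newcommand\codim{\operatorname{codim}}
\newcommand\outdeg{\operatorname{outdeg}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{The $f$-Vector of a Tight Span in Terms of Submetrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a subset $S$ of a finite metric space full if its tight span has dimension $|S|/2$. We show that the tight span of the whole space has at most $\sum_S\binom{|S|/2}{k}$ faces of dimension~$k$, where $S$ ranges over the full subsets, and that equality holds for all $k$ precisely if the metric is generic. This sharpens the upper bound of Herrmann and Joswig. Further, for large $n$, the least number of vertices of the tight span of a generic metric on $n$ points lies between $1.793^n$ and $1.818^n$.
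\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $d$ be a metric on a set $X$ of $n$ points, with distinct points at positive distance, and put
\[ P_d \ = \ \{x\in\RR^X \mid x_i+x_j\ge d(i,j) \text{ for all } i,j\in X\} , \]
where $i=j$ is allowed. The bounded faces of $P_d$ form the \emph{tight span} $T_d$ of Isbell~\cite{Isbell} and Dress~\cite{Dress}, and $f_k(T_d)$ counts those of dimension~$k$. One calls $d$ \emph{generic} when $P_d$ is a simple polyhedron.

The dimension of $T_d$ is at most $n/2$, and Develin~\cite{Develin} showed that it is at least $n/3$ for generic metrics on $n\ge2$ points. Classifications are available for six points~\cite{SY} and for seven points~\cite{CJK}. For arbitrary~$n$, Herrmann and Joswig~\cite{HJ} proved
\begin{equation}\label{eq:HJ}
f_k(T_d)\ \le\ \sum_i\binom ik\binom n{2i}\ =\ 2^{n-2k-1}\frac n{n-k}\binom{n-k}k ,
\end{equation}
and they gave a metric for which equality holds. We replace \eqref{eq:HJ} by a stronger bound, which is attained by \emph{every} generic metric. Call $S\subseteq X$ \emph{full} if the submetric $d|S$ satisfies $\dim T_{d|S}=|S|/2$; the empty set is full. Equivalently, the fractional perfect matching of $S$ of maximal length is unique and integral. Let $m_i(d)$ be the number of full sets with $2i$ elements.

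\begin{thmA}
For each finite metric $d$ and each $k\ge0$ we have
\[ f_k(T_d)\ \le\ \sum_i\binom ik\, m_i(d) . \]
If $d$ is generic then equality holds for all $k$. Otherwise the inequality is strict for $k=0$.
\end{thmA}

The trivial estimate $m_i(d)\le\binom n{2i}$ gives back \eqref{eq:HJ}. We also obtain all the extremal metrics: equality holds in \eqref{eq:HJ} for every $k$ if and only if $d$ is generic and each subset of even size is full. Moreover, the theorem is a quantitative form of the result of Dress~\cite{Dress} that a tight span of dimension $D$ is witnessed by $2D$ points. If no full set has more than $2D$ points, it bounds the number of faces by $O(n^{2D})$, where Eppstein and L\"offler~\cite{EL} have $O(n^{2D^2})$. We do not claim that this exponent is optimal.

Herrmann and Joswig also ask for lower bounds on all face numbers of generic tight spans. Their own lower bound concerns the top-dimensional faces in the case $\dim T_d=\lceil n/3\rceil$. Let $\beta=1+2^{-1/3}=1.7937\ldots$, and note that $6^{1/3}=1.8171\ldots$

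\begin{thmB}
If $n$ is sufficiently large then each generic metric $d$ on $n$ points satisfies
\[ f_k(T_d)\ \ge\ \frac12\binom{\lceil n/8\rceil}{k}\beta^n \quad\text{for all } k. \]
There is a constant $C$ such that for each $n$ some generic metric $d$ on $n$ points satisfies
\[ f_k(T_d)\ \le\ C\binom{\lfloor n/2\rfloor}{k}6^{n/3} \quad\text{for all } k. \]
\end{thmB}

For fixed $k$ this confines the exponential growth rate of the minimum to a short interval, but it does not determine the rate.

We begin with two sections on general unbounded polyhedra. The measures on the bounded faces generate a module over a polynomial ring, and any homogeneous generating set of this module yields an upper bound on the $f$-vector, whether or not the polyhedron is simple. In Section~\ref{sec:main} we find generators indexed by the full sets, which proves Theorem~A. Comparing face numbers with those of a generic perturbation would not suffice here, because perturbing creates new full sets. The last two sections contain the construction and the lower bound of Theorem~B. There we also show that the metric $d^n_{\min}$ of~\cite{HJ} does not minimize the number of vertices in general.

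\section{Measures on Unbounded Polyhedra}
\noindent
In this section and the next, $P\subseteq\RR^n$ is a polyhedron whose recession cone is the non-negative orthant. Faces are non-empty, and $P$ itself is a face. We put
\[ h_P(s)\ =\ \sum_{F\text{ bounded}}(s-1)^{\dim F} . \]
Fix a linear function $\alpha$ with positive coefficients which separates the vertices. It increases along each unbounded edge. Let $\outdeg v$ be the number of edges which descend from the vertex~$v$. The first lemma is the argument of Kalai~\cite{Kalai}, as adapted in \cite[\S2]{HJ}.

\begin{lem}\label{lem:h}
If $P$ is simple then $h_P(s)=\sum_v s^{\outdeg v}$, and the sum of $(s-1)^{\dim F}$ over all faces equals $s^nh_P(1/s)$.
\end{lem}

\begin{proof}
The faces containing $v$ correspond to the sets of edges at~$v$. Sets of descending edges give the bounded faces with highest vertex~$v$. Sets of ascending edges give all faces with lowest vertex~$v$. Now sum over~$v$.
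\end{proof}

Let $R=\RR[\partial_1,\dots,\partial_n]$ be the ring of differential operators with constant coefficients, and write $\partial_u=\sum u_i\partial_i$ for $u\in\RR^n$. For a face $F$ let $[F]$ be the Euclidean measure on~$F$, viewed as a distribution on~$\RR^n$. For a vertex this is a Dirac mass. Let $\cB(P)$ be the $R$-module generated by all $[F]$, and let $\cA(P)$ be the submodule generated by those with $F$ bounded. If $u$ is parallel to $F$ then the divergence theorem gives
\begin{equation}\label{eq:div}
\partial_u[F]\ =\ \sum_{E\text{ facet of }F}\langle u,\nu_{E,F}\rangle\,[E] ,
\end{equation}
where $\nu_{E,F}$ is the inner unit normal of $E$ in~$F$. Up to scaling, these are the relations in Brion's presentation of the equivariant Chow group of a toric variety~\cite{Brion}. We will not need this interpretation. Let $R_F$ be the subalgebra of $R$ generated by the $\partial_u$ with $u$ orthogonal to~$F$.

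\begin{lem}\label{lem:normal}
Each element of $\cB(P)$ has a unique \emph{normal form} $\sum_F q_F[F]$ with $q_F\in R_F$. It lies in $\cA(P)$ if and only if all faces with $q_F\neq0$ are bounded.
\end{lem}

\begin{proof}
Existence follows from \eqref{eq:div} by induction on the dimension, and this process leads from a face only to its subfaces. For uniqueness consider a non-trivial sum, and take $F$ of maximal dimension with $q_F\ne0$. Near a relatively interior point of $F$ the sum equals $q_F[F]$. This is a non-trivial combination of transversal derivatives of the measure on an affine subspace, so it is not zero.
\end{proof}

Consequently, both modules are graded by $\deg\partial_i=1$ and $\deg[F]=\codim F$. The next proof is a standard one from toric geometry; see \cite[\S5.2]{Fulton}.

\begin{lem}\label{lem:gen}
If $P$ is simple and its bounded faces have dimension at most~$D$, then $\cB(P)$ is generated in degrees at most~$D$.
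\end{lem}

\begin{proof}
Let $U_v$ be the face spanned by the ascending edges at~$v$. Its codimension is $\outdeg v\le D$, and we claim that the $[U_v]$ generate. Let $F\ne U_v$ be a face with lowest vertex~$v$. Choose an ascending edge at $v$ outside~$F$, with direction~$u$, and let $F'$ be the face which it spans with~$F$. Among the facets of $F'$ through $v$, only $F$ is not parallel to~$u$. Thus \eqref{eq:div} expresses $[F]$ by $\partial_u[F']$ and by faces whose lowest vertex is higher than~$v$. The claim follows by descending induction, first on $\alpha(v)$ and then on $\dim F$.
\end{proof}

For $b\in\RR^n_{\ge0}$ let $P^b$ be the face of $P$ on which $\langle b,\cdot\rangle$ is minimal.

\begin{lem}\label{lem:limit}
Let $Q$ be a polyhedron whose normal fan subdivides that of~$P$. There is an $R$-linear map $\lambda:\cB(Q)\to\cB(P)$ with
\[ \lambda[Q^b]\ =\ \begin{cases}[P^b]&\text{if }\dim P^b=\dim Q^b,\\ 0&\text{otherwise.}\end{cases} \]
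It maps $\cA(Q)$ onto $\cA(P)$.
\end{lem}

\begin{proof}
For $\eps>0$ the Minkowski sum $P+\eps Q$ has the same normal fan as~$Q$, and its faces are the sets $P^b+\eps Q^b$. The action of $R$ on normal forms is determined by \eqref{eq:div}, and hence by the normal fan. So $[Q^b]\mapsto[P^b+\eps Q^b]$ defines an $R$-linear map. The faces $P^b$ and $Q^b$ have the same recession cone. Therefore $P^b+\eps Q^b$ lies within distance $O(\eps)$ of $P^b$, and it contains a translate of $P^b$ by a vector of length $O(\eps)$. As $\eps\to0$ its measure thus tends to $[P^b]$ if the dimensions agree, and to zero otherwise. Limits of distributions commute with derivatives, which gives~$\lambda$.

Finally, let $F$ be a bounded face of~$P$, and let $b$ be a general point of its normal cone. Then $Q^b$ is bounded and has the same dimension as $P^b=F$.
\end{proof}

\section{Face Numbers and Hilbert Series}
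\noindent
Fix $n$, and let $N$ be a finitely generated graded module over a real polynomial ring in $r$ variables of degree one. Call $N$ \emph{admissible} if all the modules $\Tor_j(N,\RR)$ vanish in degrees greater than~$n$. If two terms of a short exact sequence are admissible then so is the third, by the long exact sequence. Define
\[ p_N(t)\ =\ q^{-n}(1-q)^r\sum_a(\dim N_a)\,q^a ,\qquad\text{where } q=\frac1{1+t} . \]
This rational function is additive in short exact sequences, and $p_N(0)$ is the rank of~$N$.

\begin{lem}\label{lem:positive}
If $N$ is admissible then $p_N(t)$ is a polynomial with non-negative coefficients.
\end{lem}

\begin{proof}
We use induction on~$r$. For $r=0$ we have $p_N=\sum_{a\le n}(\dim N_a)(1+t)^{n-a}$.

Let $r>0$, and let $L$ be the largest submodule of $N$ of finite length. Its top degree part lies in the socle of~$N$. By the Koszul complex, a non-zero socle element of degree $a$ yields a non-zero element of $\Tor_r(N,\RR)$ of degree $a+r$. Hence $L$ is an iterated extension of copies of $\RR$ in degrees $a\le n-r$. Each of these is admissible and contributes $t^r(1+t)^{n-r-a}$ to $p_N$.

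It follows that $N'=N/L$ is admissible. If $N'\ne0$ then some linear form $y$ is a non-zerodivisor on~$N'$. As a module over the polynomial ring modulo~$y$, the quotient $N'/yN'$ has the same Tor modules and the same function $p$ as~$N'$. The induction hypothesis applies to it.
\end{proof}

\begin{prop}\label{prop:bound}
Suppose that $\cA(P)$ has a generating family consisting of $a_i$ homogeneous elements of degree $n-i$, for $0\le i\le n$. Then the number $f_k$ of bounded $k$-faces of $P$ is at most $\sum_i\binom ik a_i$. If equality holds for $k=0$ then the family is a basis.
\end{prop}

\begin{proof}
Filter $\cA(P)$ by adding the bounded faces one at a time, in order of dimension. By Lemma~\ref{lem:normal} the quotient belonging to a $k$-face is $R$ modulo $k$ independent linear forms, with its generator in degree $n-k$. Its Koszul resolution has generators in the degrees $n-k,\dots,n$. So it is admissible, and its polynomial $p$ is~$t^k$. Therefore $\cA(P)$ is admissible, and $p_{\cA(P)}=\sum f_kt^k$.

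The free module on the given family is admissible too. Hence so is the kernel $K$ of its map onto $\cA(P)$, and by Lemma~\ref{lem:positive}
\[ p_K(t)\ =\ \sum_i a_i(1+t)^i-\sum_k f_kt^k \]
has non-negative coefficients. If $p_K(0)=0$ then $K$ is a submodule of rank zero in a free module, so $K=0$.
\end{proof}

\section{Tight Spans and Full Subsets}\label{sec:main}
\noindent
We recall the description of faces by graphs; see \cite{Dress,Develin}. For a face $F$ of $P_d$ let $G(F)$ be the graph on $X$ whose edges are the pairs $ij$, loops included, with $x_i+x_j=d(i,j)$ on~$F$. The vectors $e_i+e_j$ belonging to these edges generate the normal cone of~$F$. The dimension of $F$ is the number of bipartite components of $G(F)$, where a loop counts as an odd cycle. Let $\supp F$ be the set of nodes which lie on an edge. As $P_d$ lies in the non-negative orthant, $x_i$ is bounded on $F$ if and only if $i\in\supp F$. In particular, $F$ is bounded if and only if $\supp F=X$. Counting components gives
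\begin{equation}\label{eq:codim}
\codim F\ \ge\ |\supp F|/2 ,
\end{equation}
with equality if and only if the edges of $G(F)$ form a perfect matching of $\supp F$.

Let $Y\subseteq X$. A point of $P_{d|Y}$ can be extended by large coordinates to a point of $P_d$ with the same tight inequalities. So the faces $F$ of $P_d$ with $\supp F\subseteq Y$ correspond bijectively to the faces $F|Y$ of $P_{d|Y}$. This correspondence preserves the edge sets of the graphs and the codimensions. Taking $|Y|\le2$ shows that each of the $\binom{n+1}2$ inequalities defines a facet. Hence $d$ is generic if and only if, for each vertex~$v$, the vectors $e_i+e_j$ with $ij\in G(v)$ are linearly independent. This property passes to submetrics. It holds for all metrics outside finitely many hyperplanes, so the generic metrics are dense.

For $S\subseteq X$ let $F_S$ be the face of $P_d$ which minimizes $\sum_{i\in S}x_i$. Clearly $\supp F_S=S$. With $\one_S$ denoting the characteristic vector, the dual linear program is
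\begin{equation}\label{eq:LP}
\max\ \sum_{ij}\mu_{ij}\,d(i,j)\qquad\text{subject to}\qquad\sum_{ij}\mu_{ij}(e_i+e_j)=\one_S,\quad\mu\ge0 .
\end{equation}
Its feasible points are the \emph{fractional perfect matchings} of~$S$; loops are allowed.

\begin{lem}\label{lem:full}
The following are equivalent.
\begin{enumerate}
\item The set $S$ is full.
\item We have $\codim F_S=|S|/2$.
\item The program \eqref{eq:LP} has a unique optimal solution, and this is a perfect matching of~$S$.
\end{enumerate}
No face other than $F_S$ can have support $S$ and codimension $|S|/2$.
\end{lem}

\begin{proof}
By definition, $S$ is full if and only if some face $F$ has support $S$ and codimension $|S|/2$. Then $G(F)$ is a perfect matching of~$S$, and adding the corresponding inequalities shows $F=F_S$. The optimal solutions of \eqref{eq:LP} are the feasible points supported on $G(F_S)$. One of them uses all edges of $G(F_S)$, because $\one_S$ is relatively interior to the normal cone of~$F_S$. So the third condition also says that $G(F_S)$ is a perfect matching of~$S$.
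\end{proof}

We treat generic metrics first. The polynomials $\ell_S$ in the following proof are Stanley's local $h$-polynomials, and their symmetry is his theorem~\cite{Stanley}; we include the short argument. Inequality~\eqref{eq:codim} says that the normal fan of $P_d$ is a semismall subdivision of the orthant. For such subdivisions the concentration of $\ell_S$ in the middle degree is a known phenomenon; see Karu~\cite{Karu}.

\begin{prop}\label{prop:generic}
If $d$ is generic then $\sum_kf_k(T_d)\,t^k=\sum_im_i(d)(1+t)^i$.
\end{prop}

\begin{proof}
Write $h_Y$ for the $h$-polynomial of $P_{d|Y}$, and define the $\ell_S$ by requiring $h_Y=\sum_{S\subseteq Y}\ell_S$ for all $Y\subseteq X$. Sorting the faces in Lemma~\ref{lem:h} by their supports gives
\[ \sum_{S}s^n\ell_S(1/s)\ =\ s^nh_X(1/s)\ =\ \sum_Y(s-1)^{n-|Y|}h_Y(s)\ =\ \sum_Ss^{n-|S|}\ell_S(s) . \]
The same identity holds for each submetric, so by induction $s^{|S|}\ell_S(1/s)=\ell_S(s)$ for all~$S$. By \eqref{eq:codim} we have $\deg h_Y\le|Y|/2$, and hence $\deg\ell_S\le|S|/2$. Thus $\ell_S=0$ for $|S|$ odd, and $\ell_S$ is a multiple of $s^{|S|/2}$ for $|S|$ even. Its coefficient is that of $s^{|S|/2}$ in $h_S$, namely $f_{|S|/2}(T_{d|S})$. By Lemma~\ref{lem:full} this is $1$ if $S$ is full and $0$ otherwise. Now put $s=1+t$.
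\end{proof}

To reach arbitrary metrics we lift this count to the modules of measures. Write $\cA_Y=\cA(P_{d|Y})$ and $\cB_Y=\cB(P_{d|Y})$. We regard both as modules over $R=\RR[\partial_i\mid i\in X]$, where $\partial_i$ acts as zero for $i\notin Y$. We abbreviate $X\setminus\{i\}$ to $X-i$.

\begin{lem}\label{lem:restrict}
The map $\rho_Y:\cB_X\to\cB_Y$ given on normal forms by
\[ \sum_Fq_F[F]\ \longmapsto\sum_{\supp F\subseteq Y}q_F[F|Y] \]
is $R$-linear. The intersection of the kernels of the maps $\rho_{X-i}$ is $\cA_X$.
\end{lem}

\begin{proof}
If $\supp F\subseteq Y$ then $R_F=R_{F|Y}$, so the image is again in normal form. Translate distributions by $-\tau\one_{X\setminus Y}$, and let $\tau\to\infty$. If $\supp F\not\subseteq Y$ then some coordinate outside $Y$ is bounded on~$F$, and the translates of $F$ leave each compact set. Otherwise they eventually agree with $(F|Y)\times\RR^{X\setminus Y}$ on each compact set. So the translates of $\xi\in\cB_X$ converge to $\rho_Y(\xi)$, viewed as a distribution which is constant in the variables outside~$Y$. This operation commutes with derivatives. The last assertion follows from Lemma~\ref{lem:normal}.
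\end{proof}

Write $\partial^Z=\prod_{i\in Z}\partial_i$, and for a full set $S$ define
\[ \gamma_S\ =\ \partial^{X\setminus S}[F_S] . \]
This element has degree $n-|S|/2$. Each $\rho_{X-i}$ kills it, so it lies in $\cA_X$. The next statement is an explicit analog of the decomposition theorem for fans~\cite{BBFK,BL}.

\begin{prop}\label{prop:basis}
Let $d$ be generic. As $S$ ranges over the full sets, the $[F_S]$ form an $R$-basis of $\cB_X$, and the $\gamma_S$ form an $R$-basis of $\cA_X$.
\end{prop}

\begin{proof}
We use induction on~$n$, the case $n=0$ being trivial. Let $\cB'$ be the submodule generated by the $[F_S]$ with $S$ full.

First we show $[F]\in\cB'+\cA_X$ for each face~$F$, by descending induction on $Y=\supp F$. This is clear for $Y=X$. Otherwise $[F|Y]\in\cA_Y$, and the proposition for $d|Y$ provides $r_S\in R$ such that
\[ \xi\ =\ [F]-\sum_{S\subseteq Y\text{ full}}r_S\,\partial^{Y\setminus S}[F_S] \]
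satisfies $\rho_Y(\xi)=0$. For $i\in Y$ the map $\rho_{X-i}$ kills each term of~$\xi$. So the support of each face in the normal form of $\xi$ properly contains~$Y$, and the descending induction applies. Hence $\cB_X=\cB'+\cA_X$.

By \eqref{eq:codim} and Lemma~\ref{lem:full}, a non-zero homogeneous element of $\cA_X$ of degree at most $n/2$ exists only if $X$ is full, and then it is a multiple of $[F_X]$. Therefore $\cB'$ and $\cB_X$ agree in all degrees up to $n/2$. Lemma~\ref{lem:gen} now gives $\cB'=\cB_X$.

The Dirac masses at the vertices generate a free submodule of rank $f_0(T_d)$. By Proposition~\ref{prop:generic} this is the number of full sets. So the module of relations among the generators $[F_S]$ has rank zero, and hence it vanishes.

Finally, $\sum r_S[F_S]$ lies in $\cA_X$ if and only if each $\rho_{X-i}$ kills it. We know a basis of $\cB_{X-i}$ over $R/(\partial_i)$ by induction. The condition thus says that $\partial_i$ divides $r_S$ whenever $i\notin S$, which is the second claim.
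\end{proof}

\begin{proof}[Proof of Theorem A]
The generic case is Proposition~\ref{prop:generic}. For arbitrary $d$ choose a generic metric $d'$ close to~$d$. Let $v'$ be a vertex of $P_{d'}$, and let $v$ solve the equations $x_i+x_j=d(i,j)$ for $ij\in G(v')$. There are only finitely many such systems, and a violated inequality stays violated under a small perturbation. So, if $d'$ is close enough, $v$ is a vertex of $P_d$ with $G(v)\supseteq G(v')$. That is, the normal fan of $P_{d'}$ subdivides that of~$P_d$.

Let $F'_S$ and $\gamma'_S$ refer to~$d'$. By Proposition~\ref{prop:basis} and Lemma~\ref{lem:limit} the elements $\lambda(\gamma'_S)$, with $S$ full for $d'$, generate $\cA(P_d)$. If such a set $S$ is full for $d$ then $\lambda(\gamma'_S)=\gamma_S$. If it is not then $\dim F_S\ne\dim F'_S$ by Lemma~\ref{lem:full}, and $\lambda(\gamma'_S)=0$. Thus $\cA(P_d)$ is generated by the $\gamma_S$ with $S$ full for~$d$, and Proposition~\ref{prop:bound} yields the inequality.

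Now assume equality for $k=0$. Then the $\gamma_S$ form a basis, and we have to show that $d$ is generic. Let $W$ be the real vector space of $R$-linear maps $\varphi:\cA(P_d)\to R$ which lower degrees by $n-1$. Such a map sends $\gamma_\emptyset$ to an arbitrary linear form, each $\gamma_S$ with $|S|=2$ to an arbitrary constant, and the other generators to zero. All pairs are full, so $\dim W=n+\binom n2=\binom{n+1}2$.

For $\varphi\in W$ and a vertex $v$ write $\varphi[v]=\partial_{y(v)}$ with $y(v)\in\RR^X$. For an edge $E$ from $v$ to $w$ with unit direction~$u$, we have $\partial_u[E]=[v]-[w]$, and $\varphi[E]$ is a constant. So $y(v)-y(w)$ is parallel to~$E$. The vertices of the facet $x_i+x_j=d(i,j)$ are connected by its bounded edges. Therefore $y(v)_i+y(v)_j$ takes the same value $\delta_{ij}$ at all of them. This defines a linear map $W\to\RR^{\binom{n+1}2}$, $\varphi\mapsto\delta$. If $\delta=0$ then $y(v)=0$ for all~$v$, and \eqref{eq:div} gives $\varphi[F]=0$ for all bounded faces, by induction on $\dim F$. So the map is injective, and hence surjective. For each vertex $v$ the system $y_i+y_j=\delta_{ij}$, $ij\in G(v)$, is thus solvable for every right hand side. Its rows are then linearly independent, and $d$ is generic.
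\end{proof}

\begin{exmp}
A generic metric on four points has a $2$-dimensional tight span. So a generic metric on six points has $(m_0,\dots,m_3)=(1,15,15,0)$ or $(1,15,15,1)$. The only possible $f$-vectors are therefore $(31,45,15)$ and $(32,48,18,1)$, the two which are displayed in~\cite{HJ}. The graph metric of $K_{3,3}$ is not generic. It has $(m_0,\dots,m_3)=(1,15,9,0)$, so Theorem~A gives $f_2\le9$, whereas \eqref{eq:HJ} gives $f_2\le18$.
\end{exmp}

\section{A Generic Metric with Small $f$-Vector}
\noindent
By Theorem~A we need a generic metric with few full sets. As in Develin's example of minimal dimension~\cite{Develin}, triangles of long edges will make optimal matchings fractional. In addition we use a hierarchy of scales to impose a parity condition on each block of six points.

\begin{thm}\label{thm:small}
There are generic metrics on $n$ points with $O(6^{n/3})$ full sets.
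\end{thm}

\begin{proof}
By passing to submetrics it suffices to treat $n=6p$. Split $X$ into blocks $X_1,\dots,X_p$ of size six, and split each $X_b$ into triples $U_b$ and~$V_b$. The \emph{level} of a pair of distinct points is the largest $b$ such that it meets~$X_b$. A pair of level $b$ gets the weight $\omega=7$ if exactly one of its points lies in~$V_b$, and the weight $\omega=8$ otherwise. Its distance is defined as $1+\eps^b\omega$, for a small $\eps>0$. Let $d$ be a generic metric sufficiently close to this one.

Let $S\ne\emptyset$ be full for~$d$, with optimal matching~$M$. Then $M$ is optimal for the unperturbed metric too. Let $W_b(\mu)$ be the sum of $\mu_{ij}\omega(i,j)$ over the pairs of level~$b$. As $\eps$ is small, $M$ maximizes $(W_1,\dots,W_p)$ lexicographically among the loopless fractional perfect matchings of~$S$.

Let $z$ be the largest index such that $S$ has at least two points in $X_z\cup\dots\cup X_p$. For $b<z$ let $S_b$ consist of the points of $S\cap(X_1\cup\dots\cup X_b)$ which are not covered by an edge of $M$ of level less than~$b$. We claim:
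\begin{quote}
If $|S_b|\ge2$, then the edges of $M$ of level $b$ form a perfect matching of~$S_b$, and $S_b$ is not a six-element set containing~$V_b$.
\end{quote}
Assume this for the smaller indices. Then $S_b$ has at most one point outside~$X_b$, which we call the \emph{carry}; it exists if and only if $b>1$ and $|S_{b-1}|=1$. So $|S_b|\le7$, and all pairs in $S_b$ have level~$b$. Take any loopless fractional perfect matching $\mu$ of~$S_b$. Add the edges of $M$ of lower level, and add a loopless fractional perfect matching of the points of $S$ in later blocks, of which there are at least two. Comparing the result with $M$ shows
\[ W_b(M)\ \ge\ W_b(\mu)\ \ge\ 7|S_b|/2\ >\ 8(|S_b|-1)/2 . \]
Hence the edges of $M$ of level $b$, which all lie in $S_b$, cover~$S_b$. If $S_b$ has six elements and contains~$V_b$, then half the sum of the triangles on $V_b$ and on $S_b\setminus V_b$ has weight~$24$, while a perfect matching has weight at most~$23$. This proves the claim.

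We count the possibilities for $S\cap X_b$, where $b<z$. Without an incoming carry, there are $31$ proper subsets of even size, which pass on no carry, and $6$ singletons, which do. With an incoming carry, there are $32-3=29$ subsets of odd size, which pass on no carry, and the empty set, which does. Let $u_b$ and $u'_b$ count the resulting choices for the first $b$ blocks, without and with an outgoing carry. Then $u_0=1$, $u'_0=0$, and
\[ 6u_b+5u'_b\ =\ 216\,u_{b-1}+179\,u'_{b-1}\ \le\ 36\,(6u_{b-1}+5u'_{b-1}) . \]
So $u_b+u'_b\le\frac65\,36^b$. Since $S$ has at most one point beyond~$X_z$, the number of full sets is at most
\[ 1+\sum_{z=1}^p\tfrac65\,36^{z-1}\cdot64\cdot\bigl(1+6(p-z)\bigr)\ =\ O(36^p) . \qedhere \]
\end{proof}

Each full set contributes at most $\binom{\lfloor n/2\rfloor}k$ to $f_k(T_d)$. This proves the second half of Theorem~B.

\section{An Exponential Lower Bound}
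\noindent
Now $d$ is a generic metric. For $Y\subseteq X$ let $V(Y)$ be the vertex set of $P_{d|Y}$. For $v\in V(Y)$ the graph $G(v)$ has $|Y|$ edges, and each component contains exactly one cycle, which is odd. A \emph{leaf} is a node which lies on exactly one edge, this edge not being a loop. Let $c(v)$ be the number of components, and let $r(v)$ be the number of nodes which are not leaves. Since distances are positive, at most one coordinate of $v$ vanishes. So there is at most one loop, and
\begin{equation}\label{eq:cr}
c(v)\ \le\ (r(v)+2)/3 .
\end{equation}

\begin{lem}\label{lem:leaf}
Let $a\in Y$ and $|Y|\ge2$. Deleting the coordinate $a$ is a bijection from the set of those $v\in V(Y)$ which have $a$ as a leaf onto $V(Y-a)$. It preserves $c$ and does not increase~$r$.
\end{lem}

\begin{proof}
After deleting a leaf each component still has its odd cycle, so we obtain a vertex. The other leaves remain leaves. Conversely, the preimage of $w\in V(Y-a)$ in $P_{d|Y}$ is an unbounded edge. The graph of its unique vertex $v$ is $G(w)$ with one more edge, which contains~$a$. Suppose that this edge is a loop. Then $v_a=0$ and $v_i>d(a,i)$ for all $i\ne a$. Any edge $ij$ of $G(w)$ now gives $d(i,j)>d(a,i)+d(a,j)$, which is impossible.
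\end{proof}

The weights in the next lemma are the relative volumes of the simplices dual to the vertices; compare De Loera, Sturmfels, and Thomas~\cite{DST}.

\begin{lem}\label{lem:mean}
Let $|Y|\ge2$. The weights $2^{c(v)-|Y|}$ form a probability distribution on $V(Y)$, and the expected value of $r$ is $|Y|/2$.
\end{lem}

\begin{proof}
The normal cone of $v$ is spanned by $|Y|$ vectors with coordinate sum~$2$. Their determinant is $\pm2^{c(v)}$: expanding along leaves reduces this to odd cycles, each of which contributes a factor~$\pm2$. So the integral of $\exp(-\sum b_i)$ over the cone is $2^{c(v)-|Y|}$. These cones tile the orthant, whence the weights sum to one. The same holds for $Y-a$, so by Lemma~\ref{lem:leaf} each node $a$ is a leaf with probability~$1/2$.
\end{proof}

\begin{thm}\label{thm:lower}
For each generic metric $d$ on $n$ points and each integer $p$ with $1\le p\le n/2$,
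\[ f_0(T_d)\ \ge\ 2^{2p-(p+2)/3}\binom np\Big/\binom{2p}p . \]
\end{thm}

\begin{proof}
For $j\le n$ and real $0\le r\le j$ let $g_j(r)=\prod_{i=j+1}^n i/(i-r)$. This function is increasing and log-convex in~$r$, and it equals $\binom nr/\binom jr$ at integers. Put
\[ \Phi(Y)\ =\ \sum_{v\in V(Y)}g_{|Y|}(r(v)) , \]
so that $\Phi(X)=f_0(T_d)$. For $|Y|=j\ge2$, Lemma~\ref{lem:leaf} gives
\[ \sum_{a\in Y}\Phi(Y-a)\ \le\sum_{v\in V(Y),\ r(v)<j}(j-r(v))\,g_{j-1}(r(v))\ \le\ j\,\Phi(Y) . \]
So we can delete points one at a time without increasing~$\Phi$, until we reach a set $Y$ with $2p$ elements. Take expectations with respect to the distribution of Lemma~\ref{lem:mean}. By \eqref{eq:cr} and Jensen's inequality,
\[ \Phi(Y)\ =\ \mathbb E\bigl[2^{2p-c}g_{2p}(r)\bigr]\ \ge\ \mathbb E\bigl[2^{2p-(r+2)/3}g_{2p}(r)\bigr]\ \ge\ 2^{2p-(p+2)/3}g_{2p}(p) . \qedhere \]
\end{proof}

\begin{proof}[Proof of the first half of Theorem B]
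Let $\theta=2^{-1/3}/\beta<1/2$ and $p=\lfloor\theta n\rfloor$. Stirling's formula gives
\[ 4^p\Big/\binom{2p}p\ \sim\ \sqrt{\pi\theta n}\qquad\text{and}\qquad 2^{-p/3}\binom np\ \sim\ \frac{\beta^n}{\sqrt{2\pi\theta(1-\theta)n}} . \]
As $1-\theta=1/\beta$, the bound in Theorem~\ref{thm:lower} is asymptotic to $\kappa\beta^n$ with $\kappa=2^{-2/3}\sqrt{\beta/2}>0.59$. By Theorem~A it is also a lower bound for the number of full sets. At most $(4\cdot3^{-3/4})^n<1.76^n$ subsets of $X$ have $n/4$ or fewer elements. For large $n$ there are thus at least $\beta^n/2$ full sets $S$ with $|S|/2\ge\lceil n/8\rceil$. Now apply Theorem~A once more.
\end{proof}

Finally we turn to the metric $d^n_{\min}$ which Herrmann and Joswig use for their lower bound. Let $n=3p$, and split $X$ into triples. Let $d_0$ be the metric with distance $2$ inside the triples and distance $1$ between them. The entries of $d^n_{\min}$ differ from those of $d_0$ by at most $n^{-2}$.

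\begin{prop}
The tight span of a generic metric $d$ whose entries are within $n^{-2}$ of those of $d_0$ has $\Omega\bigl((1+3\beta)^{n/3}\bigr)$ vertices.
\end{prop}

\begin{proof}
Let $Z$ be a full set which meets each triple at most once. From each triple disjoint from $Z$ add either two points or none. This gives $4^{p-|Z|}$ sets~$S$, and we claim that they are full. For $d_0$, each optimal solution of \eqref{eq:LP} gives weight one to all the added pairs. The vertices of the feasible region consist of disjoint edges and odd cycles, so they are half-integral. Thus a non-optimal vertex is worse by at least~$1/2$. Passing from $d_0$ to $d$ changes each value by at most $1/(2n)<1/4$. So an optimal solution for $d$ consists of the added pairs and the optimal matching of~$Z$, and $S$ is full.

Choose a random set $Y$ by taking from each triple, independently, one of its three points or nothing, each with probability~$1/4$. Then $Y$ contains $Z$ with probability $4^{-|Z|}$. Theorems A and~B give
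\[ f_0(T_d)\ \ge\ \sum_Z4^{p-|Z|}\ =\ 4^p\,\mathbb E\bigl[f_0(T_{d|Y})\bigr]\ =\ \Omega\bigl(4^p\,\mathbb E[\beta^{|Y|}]\bigr)\ =\ \Omega\bigl((1+3\beta)^p\bigr) . \qedhere \]
\end{proof}

Since $1+3\beta>6.38$, these tight spans have exponentially more vertices than those from Theorem~\ref{thm:small}. The exact minimum of $f_k(T_d)$ over the generic metrics remains open, and so does the question whether one metric minimizes all face numbers at once. By Theorem~A both are now problems about how few subsets of a weighted complete graph can have an integral optimal fractional perfect matching.

\end{document}
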